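# Five-valued solutions of the *p*-system: a short proof for every concave pressure law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krupa proved with computer assistance that, for one specially constructed pressure law, an open set of Riemann problems for the $p$-system has infinitely many five-valued, shock-free solutions whose total variation is infinite at every positive time. We give a short, self-contained proof that uses no computer. It works for every strictly increasing, strictly concave pressure law, at arbitrarily small amplitude.

## 1. Introduction

Consider the Riemann problem

$$
v_t+u_x=0,\qquad u_t+p(v)_x=0,\qquad
(v,u)(x,0)=\begin{cases}(v_L,u_L),&x<0,\\ (v_R,u_R),&x>0.\end{cases}\tag{1}
$$

Two states are *connected by a shock* if their differences satisfy the Rankine–Hugoniot conditions $[u]=\sigma[v]$ and $[p(v)]=\sigma[u]$ for some $\sigma$.

**Theorem.** *Let $p$ be strictly increasing and strictly concave on an open interval $I$, and let $O\subset I\times\mathbb R$ be nonempty and open. There are nonempty open sets $\mathcal U_L,\mathcal U_R\subset O$ such that, for all $(v_L,u_L)\in\mathcal U_L$ and $(v_R,u_R)\in\mathcal U_R$, problem (1) has uncountably many bounded weak solutions on $\mathbb R\times[0,\infty)$ with the following properties.*

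1. *Outside a null set the solution takes exactly five values, all in $O$. No two of them are connected by a shock, so the Lax and Liu E-conditions hold vacuously.*
2. *For every $t>0$, the function $v(\cdot,t)$ has infinite total variation.*
3. *For some $\sigma_L<\sigma_R$, the solution equals $(v_L,u_L)$ for $x<\sigma_Lt$ and $(v_R,u_R)$ for $x>\sigma_Rt$.*

In property 2 we use the representative that is weak-\* continuous in time, and the variation is the essential one. As in [8], no entropy inequality is claimed.

### Previous results

Krupa [8, Theorem 1.1] proved that there *exists* a smooth, strictly increasing, strictly concave $p:\mathbb R\to\mathbb R$ for which an open set of Riemann data has infinitely many such solutions. His theorem follows from ours by taking $p(v)=-e^{-v}$ and $O=\mathbb R^2$.

The underlying question concerns Lipschitz maps with finitely many gradients, no two of which differ by a rank-one matrix. With four gradients such a map is affine (Chlebík–Kirchheim [3]). With five it need not be (Kirchheim–Preiss, see [6, Chapter 4] and [12]). Förster and Székelyhidi [5] found a sufficient condition for this, the *large $T_5$* condition.

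Krupa's proof has four ingredients:

- a numerical search for five matrices, whose entries are fractions with numerators of about thirty digits;
- a symbolic machine verification, based on [13], that they form a large $T_5$;
- the theorem of [5], together with the convex integration theory of [6, 10];
- a lemma that fits a pressure law to the five matrices.

I know of no other proof. The later papers [1, 9] prove different statements. The first constructs non-unique continuous solutions for a class of $2\times2$ systems. The second constructs, again with a computer, non-unique entropy solutions for a pressure law that is not genuinely nonlinear.

### What is new

The proof below uses none of these four ingredients and quotes only textbook analysis. It rests on two observations.

- Call a matrix *stable* for a finite set $K$ if it lies in the hull (Section 2) of every small perturbation of $K$. Exact solutions exist as soon as each point of $K$ is a limit of stable matrices (Proposition 4).
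- Suppose two symmetric matrices lie below two others, and no matrix lies between the two pairs. Then their hull contains a band on a hyperboloid. Splitting one of the four matrices in two gives two bands, and the intermediate value theorem produces the required stable matrices between them (Lemmas 2 and 3).

The extension to all concave $p$ and to small amplitude is also new. It includes the $\gamma$-law, which in the sign convention of (1) is $p(v)=-v^{-\gamma}$.

Several ideas are borrowed. The matrix formulation comes from [7], and the use of a wedge from [2, 8]. Four-point sets with nontrivial hulls are classical [14], and the hyperboloid through four matrices is used in [3, 6, 13]. Moving a configuration into its own hull is an idea of [5, 11]. Section 4 combines the standard relaxation argument [4] with Kirchheim's Baire category method [6].

### Notation

Let $\mathbb S$ be the space of real symmetric $2\times2$ matrices, with the Euclidean norm. Write $X\le Y$ if $Y-X$ is positive semidefinite, and $X<Y$ if it is positive definite. Two matrices are comparable exactly when $\det(X-Y)\ge0$.

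A line or nondegenerate segment is *rank-one* if its direction has determinant zero. The determinant is affine along such a line.

## 2. The stable hull

Let $K\subset\mathbb S$ be finite. A nonempty compact set $S\subset\mathbb S$ *hangs on* $K$ if every point of $S\setminus K$ is the midpoint of a rank-one segment contained in $S$. The *hull* $\widehat K$ is the union of all sets that hang on $K$.

We regard $K$ also as a tuple, so that it can be perturbed entry by entry. Its *stable hull* is

$$
K^{\rm st}=\{X\in\mathbb S:\ X\in\widehat{K'}\text{ for all }K'\text{ sufficiently close to }K\}.
$$

**Lemma 1.**

(a) *Let $S$ hang on $K$. Let $f:S\to\mathbb R$ be upper semicontinuous, and midpoint convex on rank-one segments in $S$. Then $f$ attains its maximum on $S\cap K$. In particular, $\widehat K\subset\operatorname{conv}K$.*

(b) *Let $L$ be finite. If $L\subset\widehat K$, then $\widehat L\subset\widehat K$. If $L\subset K^{\rm st}$, then $\widehat L\subset K^{\rm st}$.*

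(c) *The set of pairs $(X,K)$ with $X\in K^{\rm st}$ is open.*

*Proof.* (a) Among the maximizers of $f$, take one of largest norm. If it were not in $K$, it would be the midpoint of a rank-one segment in $S$. Both endpoints would be maximizers, and one would have larger norm. For the last claim, take $f$ linear.

(b) Let $S$ hang on $L$. Each $X\in L$ lies in a set $S_X$ that hangs on $K$, and then $S\cup\bigcup_{X\in L}S_X$ hangs on $K$. This proves the first claim. Applying it to every $K'$ near $K$ proves the second.

(c) Suppose $X\in\widehat{K'}$ whenever all entries of $K'$ are within $2\delta$ of those of $K$. Hulls commute with translations. Hence $X+Y\in\widehat{K'}$ whenever $|Y|<\delta$ and all entries of $K'$ are at distance less than $\delta$ from those of $K$. These $K'$ form an open set, so $X+Y\in(K')^{\rm st}$. ∎

By (b), a rank-one segment with endpoints in $\widehat K$ lies in $\widehat K$.

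## 3. Gaps

A matrix $X$ *interpolates* the quadruple $\Gamma=(B_1,B_2;T_1,T_2)$ if $B_i\le X\le T_j$ for all $i,j$. We call $\Gamma$ a **gap** if $B_i<T_j$ for all $i,j$, but no matrix interpolates it.

By compactness, having an interpolant is a closed condition. So gaps form an open set. In a gap, $B_1$ and $B_2$ are incomparable, since otherwise the larger one would interpolate. Similarly $T_1$ and $T_2$ are incomparable. Thus

$$
\det(B_1-B_2)<0,\qquad \det(T_1-T_2)<0,\qquad \det(T_j-B_i)>0.\tag{2}
$$

**Lemma 2.** *Let $\Gamma$ be a gap.*

(a) *Its four points are affinely independent. Hence a unique function $h_\Gamma=\det+\text{(affine)}$ vanishes on $\Gamma$, and it depends continuously on $\Gamma$. It has the form $h_\Gamma(X)=\det(X-C)+\rho$ with $C\in\mathbb S$ and $\rho>0$.*

(b) *The band*
$$
\Sigma_\Gamma=\{X:\ h_\Gamma(X)=0,\ \ B_i<X<T_j\text{ for some }i,j\}
$$
*is connected and has $\Gamma$ in its closure. It lies in $\widehat\Gamma$ and in the interior of the tetrahedron $\operatorname{conv}\Gamma$.*

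(c) *Suppose a rank-one line meets $\Sigma_\Gamma$ at $Z$, and $h_\Gamma$ does not vanish identically on it. For $\Gamma'$ near $\Gamma$, the same line meets $\Sigma_{\Gamma'}$ at a point that tends to $Z$ as $\Gamma'\to\Gamma$.*

*Proof.* (a) Suppose the four points lie in a plane, and translate so that $B_1=0$. The plane is then a two-dimensional subspace containing the positive definite matrix $T_1$. So a single congruence $X\mapsto A^{\mathsf T}XA$ makes all its elements diagonal. Congruences preserve the order, and the entrywise maximum of $B_1$ and $B_2$ now interpolates. This is a contradiction.

The determinant is a nondegenerate quadratic form on $\mathbb S$, so completing the square gives $h_\Gamma(X)=\det(X-C)+\rho$. Suppose $\rho\le0$. The matrices $B_i-C$ and $T_j-C$ all have determinant $-\rho\ge0$, so they are semidefinite. If $B_i\ge C$, then $0\le B_i-C<T_1-C$, which is impossible for matrices with equal determinants. So $B_i\le C$, and likewise $C\le T_j$. Then $C$ interpolates, again a contradiction.

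(b) After a translation and a positive dilation, the zero set of $h_\Gamma$ is the one-sheeted hyperboloid $H=\{\det=-1\}$. Identify it with a cylinder by

$$
\Psi(\theta,\tau)=\frac1{\cos\tau}\begin{pmatrix}\sin\tau+\cos\theta&\sin\theta\\ \sin\theta&\sin\tau-\cos\theta\end{pmatrix},
\qquad \theta\in\mathbb R/2\pi\mathbb Z,\quad |\tau|<\frac\pi2 .
$$

We have $\operatorname{tr}\Psi=2\tan\tau$ and

$$
\det\big(\Psi(\theta',\tau')-\Psi(\theta,\tau)\big)=\frac{2\big(\cos(\theta'-\theta)-\cos(\tau'-\tau)\big)}{\cos\tau\,\cos\tau'}.
$$

Along a curve $\theta=\theta_0\pm\tau$, the map $\Psi$ is affine in $\tan\tau$ and this determinant vanishes. So these curves are rank-one lines. The trace and determinant formulas also give

$$
\Psi(\theta,\tau)\le\Psi(\theta',\tau')\iff \operatorname{dist}(\theta,\theta')\le\tau'-\tau ,
$$

and the same with strict inequalities.

Consequently $R_{ij}=\{X\in H: B_i\le X\le T_j\}$ is, in these coordinates, a nondegenerate closed rectangle with sides of slope $\pm1$. It cannot wrap around, because the cylinder has height $\pi$ and circumference $2\pi$. Its bottom corner is $B_i$ and its top corner is $T_j$. Call the other two its *side corners*.

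The band $\Sigma_\Gamma$ is the union of the interiors of the four rectangles, so its closure contains $\Gamma$. Two rectangles with the same top or bottom corner have overlapping interiors, so the band is connected.

We claim that $S=\bigcup R_{ij}$ hangs on $\Gamma$. Every point of a rectangle other than a corner is the midpoint of a rank-one segment in that rectangle. By symmetry, it remains to treat the two side corners of $R_{11}$.

The rectangle $R_{21}$ has the same top corner as $R_{11}$. It is not contained in $R_{11}$, because $B_1\not\le B_2$. So one of its two upper sides is longer than the corresponding side of $R_{11}$, and runs through and beyond a side corner of $R_{11}$. In the same way, a lower side of $R_{12}$ runs through and beyond a side corner of $R_{11}$. These two corners are different, because a point of $R_{21}\cap R_{12}$ would interpolate. This proves the claim.

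Hence $\Sigma_\Gamma\subset\widehat\Gamma\subset\operatorname{conv}\Gamma$. The band is an open piece of a negatively curved surface, so it crosses each of its tangent planes. It therefore cannot touch a face of the tetrahedron.

(c) On the line, $h_\Gamma$ is affine and nonconstant. So $h_{\Gamma'}$ has a zero on the line near $Z$, and the strict inequalities $B_i<Z<T_j$ persist. ∎

**Lemma 3.** *Let $K=(B_1,B_2,T_1,T_-,T_+)$. Suppose that $\Gamma_\pm=(B_1,B_2;T_1,T_\pm)$ are both gaps, with functions $h_\pm$ and bands $\Sigma_\pm$, and that $h_+\ne h_-$. Then:*

(a) *every open rank-one segment joining $\Sigma_-$ to $\Sigma_+$ lies in $K^{\rm st}$;*

(b) *$K\subset\overline{K^{\rm st}}$.*

*Proof.* The difference $h_+-h_-$ is a nonzero affine function. Its zero set is the plane through $B_1,B_2,T_1$, which misses both bands by Lemma 2(b). So $h_+$ has no zero on $\Sigma_-$, and $h_-$ has no zero on $\Sigma_+$. In particular, the bands are disjoint.

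(a) Let $X$ lie strictly between $Z_-\in\Sigma_-$ and $Z_+\in\Sigma_+$ on a rank-one line. Neither $h_+$ nor $h_-$ vanishes identically on this line. By Lemma 2(b) and (c), for every $K'$ near $K$ the line contains points of $\widehat{K'}$ near $Z_-$ and near $Z_+$. Since $X$ lies between them, $X\in\widehat{K'}$.

(b) Let $X\in K$. By symmetry, assume $X\in\Gamma_+$. By (2), the function $Y\mapsto\det(Y-X)$ takes both signs on $\Gamma_-$. The same holds for $Y\mapsto\det(Y-Z_+)$ whenever $Z_+\in\Sigma_+$ is close to $X$.

The band $\Sigma_-$ is connected and has $\Gamma_-$ in its closure. So $\det(Z_--Z_+)=0$ for some $Z_-\in\Sigma_-$. By (a), $Z_+\in\overline{K^{\rm st}}$. Now let $Z_+\to X$. ∎

## 4. Exact solutions

**Proposition 4.** *Let $K$ be finite with $K\subset\overline{K^{\rm st}}$, and let $P\in K^{\rm st}$. Let $\Omega=\{(x,t):\sigma_Lt<x<\sigma_Rt\}$, where $\sigma_L<\sigma_R$. Then there are uncountably many $\varphi\in W^{2,\infty}(\mathbb R^2)$, vanishing outside $\Omega$, such that*

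(i) *$P+D^2\varphi\in K$ almost everywhere in $\Omega$;*

(ii) *for every $t>0$, the second derivative of $\varphi(\cdot,t)$ has infinite total variation.*

*Proof.* By Lemma 1, $U=K^{\rm st}$ is open and bounded. Put $d=\operatorname{dist}(\cdot,K)$ and $Q=(-\frac12,\frac12)^2$. For $X\in U$ and open $\omega\subset\mathbb R^2$, define

$$
\mathcal A(X,\omega)=\{\varphi\in C_c^\infty(\omega):X+D^2\varphi\in U\text{ everywhere}\},
\qquad
f(X)=\inf_{\varphi\in\mathcal A(X,Q)}\int_Qd(X+D^2\varphi).
$$

Then $0\le f\le d$, and $d$ is bounded on $U$. A function $\varphi$ admissible for $X$ is admissible for all nearby matrices, so $f$ is upper semicontinuous.

**Step 1: patching.** *Let $\omega$ be bounded and open, $M:\omega\to U$ continuous, and $\varepsilon>0$. There is $\psi\in C_c^\infty(\omega)$ with $\|\psi\|_{C^1}<\varepsilon$, with $M+D^2\psi\in U$ on $\omega$, and with*

$$
\int_\omega d(M+D^2\psi)\le\int_\omega f(M)+\varepsilon .
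$$

Fix $\delta>0$. At a Lebesgue point $z$ of $f(M)$, choose $\eta\in\mathcal A(M(z),Q)$ with $\int_Qd(M(z)+D^2\eta)<f(M(z))+\delta$. Put $\eta_r(y)=r^2\eta((y-z)/r)$. For all small $r$, the square $z+rQ$ lies in $\omega$, and

$$
\|\eta_r\|_{C^1}<\delta,\qquad M+D^2\eta_r\in U,\qquad
\int_{z+rQ}d(M+D^2\eta_r)<\int_{z+rQ}\big(f(M)+\delta\big).
$$

By Vitali's covering theorem, finitely many disjoint squares of this kind cover $\omega$ up to measure $\delta$. Let $\psi$ be the sum of the corresponding functions $\eta_r$. The error in the integral is at most $\delta(|\omega|+\sup_Ud)$, so it suffices to take $\delta$ small.

**Step 2: $f$ is midpoint convex on rank-one segments in $U$.** Write such a segment as $[X-N,X+N]$ with $N=n\otimes n$. Step 1 gives

$$
f(X)\le\int_Qf(X+D^2\varphi)\qquad\text{for all }\varphi\in\mathcal A(X,Q).\tag{3}
$$

Take a smooth $1$-periodic $g$ with $|g''|\le1$, such that $g''$ takes each of the values $\pm1$ on an interval of length $\frac12-\delta$. Take $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$ and $\chi=1$ on $(1-\delta)Q$. For $\varphi_k(z)=k^{-2}\chi(z)g(k\,n\cdot z)$ we have

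$$
D^2\varphi_k=\chi\,g''(k\,n\cdot z)\,N+O(1/k),
$$

with no error term on $(1-\delta)Q$. So $\varphi_k\in\mathcal A(X,Q)$ for large $k$. Moreover, $X+D^2\varphi_k$ equals each of $X\pm N$ on a set whose measure tends to $(1-\delta)^2(\frac12-\delta)$. Letting $k\to\infty$ and then $\delta\to0$ in (3) gives $2f(X)\le f(X-N)+f(X+N)$.

**Step 3: $f=0$.** Let $X\in U$. Since $K\subset\overline U$, there are tuples $K'\subset U$ arbitrarily close to $K$. Since $X$ is stable, it lies in a set $S$ that hangs on $K'$, once $K'$ is close enough. By Lemma 1(b), $S\subset U$. Step 2 and Lemma 1(a) now give

$$
f(X)\le\max_{K'}f\le\max_{K'}d .
$$

The right side tends to $0$ as $K'\to K$.

**Step 4: Baire category.** Let $\mathcal X$ be the closure of $\mathcal A=\mathcal A(P,\Omega)$ in the norm $\sup|\varphi|+\sup|\nabla\varphi|$. It is a nonempty complete metric space. Its elements vanish outside $\Omega$, and they lie in $W^{2,\infty}(\mathbb R^2)$ because $U$ is bounded.

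For $m\in\mathbb N$, let

$$
J_m(\varphi)=\int_{\Omega\cap\{t<m\}}d(P+D^2\varphi).
$$

Replacing $\varphi$ by its mollifications shows that $J_m$ is a pointwise limit of a sequence of continuous functions on $\mathcal X$. By Baire's theorem, its continuity points form a residual set. By Steps 1 and 3, the set $\{J_m<\varepsilon\}$ is dense for every $\varepsilon>0$. So $J_m$ vanishes at each continuity point. Intersecting over $m$, we find that (i) holds on a residual set.

Next, let $F_m$ be the set of $\varphi\in\mathcal X$ such that $\varphi_{xx}(\cdot,t)$ has total variation at most $m$ for some $t\in[1/m,m]$. It is closed, because the time interval is compact and total variation is lower semicontinuous under distributional convergence.

Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ near the segment $x=\frac12(\sigma_L+\sigma_R)t$, $1/m\le t\le m$. For $\varphi\in\mathcal A$, the functions

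$$
\varphi+k^{-5/2}\chi\sin kx
$$

converge to $\varphi$ in $C^2$, so they lie in $\mathcal A$ for large $k$. The $L^1(\mathbb R)$ norms of their third $x$-derivatives grow like $k^{1/2}$, uniformly for $t\in[1/m,m]$. So they eventually lie outside $F_m$. Hence every $F_m$ is nowhere dense, and (ii) holds on a residual set.

These perturbations also show that $\mathcal X$ has no isolated points. Every residual subset of $\mathcal X$ is therefore uncountable. ∎

## 5. Proof of the Theorem

Put

$$
G(v,u)=\begin{pmatrix}v&-u\\-u&p(v)\end{pmatrix},\qquad
\mathcal K=G(I\times\mathbb R),\qquad
N(\sigma)=\begin{pmatrix}1&-\sigma\\-\sigma&\sigma^2\end{pmatrix}.
$$

If two states are connected by a shock of speed $\sigma$, their matrices differ by a multiple of $N(\sigma)$. This difference has determinant zero.

**Step 1: a gap in $\mathcal K$.** For $v<v'$, let $s(v,v')=\sqrt{(v'-v)(p(v')-p(v))}$. Then

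$$
G(v,u)\le G(v',u')\iff|u'-u|\le s(v,v'),
$$

and the same holds with strict inequalities.

Take any $a<b<c$ in $I$. The chords of $p$ over $[a,b]$ and $[b,c]$ have different slopes, so the Cauchy–Schwarz inequality is strict:

$$
s(a,b)+s(b,c)<s(a,c).
$$

Choose $q$ with $s(a,b)<q<s(a,c)-s(b,c)$, and set

$$
B_1=G(a,q),\qquad B_2=G(b,0),\qquad T_1=G(c,-r),\qquad T_2=G(c,r).
$$

First let $r=s(b,c)$. Then $T_1-B_2$ and $T_2-B_2$ are positive semidefinite of rank one, with different kernels. If $B_2\le X\le T_1,T_2$, then $X-B_2$ vanishes on both kernels, so $X=B_2$. But $B_1\not\le B_2$, since $q>s(a,b)$. So there is no interpolant.

Now fix $r$ slightly smaller than $s(b,c)$. There is still no interpolant, and $B_i<T_j$ for all $i,j$. Thus $\Gamma=(B_1,B_2;T_1,T_2)$ is a gap. Write $h(X)=\det(X-C)+\rho$ and $\Sigma$ for its function and its band.

By taking $a,b,c$ close to a suitable point, and adding one constant to all four values of $u$, we may assume that the four states lie in $O$.

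**Step 2: splitting $T_2$.** By (2), the function $\det(\cdot-T_2)$ is positive at $B_1$ and negative at $T_1$. By Lemma 2(b), it vanishes at some $P\in\Sigma$, and $P$ is interior to $\operatorname{conv}\Gamma$. Hence $a<P_{11}<c$, and $P_{22}\le p(P_{11})$ by concavity. In particular, $T_2=P+\lambda_0N(\sigma_0)$ for some $\lambda_0>0$ and $\sigma_0\in\mathbb R$.

The matrix $P+\lambda N(\sigma)$ lies in $\mathcal K$ exactly when

$$
p(P_{11}+\lambda)-P_{22}-\lambda\sigma^2=0 .
$$

For $\sigma=\sigma_0$, the left side is strictly concave in $\lambda$, nonnegative at $0$, and zero at $\lambda_0$. So it changes sign at $\lambda_0$. For $\sigma_\pm=\sigma_0\pm\varepsilon$ with $\varepsilon>0$ small, it therefore has roots $\lambda_\pm$ that tend to $\lambda_0$ as $\varepsilon\to0$. Define

$$
T_\pm=P+\lambda_\pm N(\sigma_\pm)\in\mathcal K,\qquad K=(B_1,B_2,T_1,T_-,T_+).
$$

For small $\varepsilon$, both $\Gamma_\pm=(B_1,B_2;T_1,T_\pm)$ are gaps. Also

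$$
\det(T_+-T_-)=-\lambda_+\lambda_-(\sigma_+-\sigma_-)^2\ne0 .
$$

Together with (2), this shows that all ten differences in $K$ have nonzero determinant.

**Step 3: $P$ is stable.** Let $Y=P-C$. Since $h(P)=0$,

$$
h(P+\lambda N(\sigma))=\lambda\,\kappa(\sigma),\qquad \kappa(\sigma)=Y_{11}\sigma^2+2Y_{12}\sigma+Y_{22}.
$$

The polynomial $\kappa$ vanishes at $\sigma_0$, and its discriminant is $-4\det Y=4\rho>0$. So $\sigma_0$ is a simple root. Hence $h(T_+)$ and $h(T_-)$ have opposite signs for small $\varepsilon$.

Let $\ell$ be the affine function that vanishes at $B_1,B_2,T_1$ and equals $1$ at $T_2$. It is positive at $P$ and at $T_\pm$. By the uniqueness in Lemma 2(a), the functions of the gaps $\Gamma_\pm$ are

$$
h_\pm=h-\frac{h(T_\pm)}{\ell(T_\pm)}\,\ell .
$$

So $h_+(P)$ and $h_-(P)$ have opposite signs. In particular $h_+\ne h_-$, and Lemma 3 applies to $K$.

Take a line $P+\mathbb RN(\sigma_*)$ with $\kappa(\sigma_*)\ne0$, chosen independently of $\varepsilon$. By Lemma 2(c), for small $\varepsilon$ it meets the bands $\Sigma_\pm$ at points $Z_\pm$. On this line, $h_+$ and $h_-$ are affine, and their slopes have the sign of $\kappa(\sigma_*)$. Their values at $P$ have opposite signs, so their zeros $Z_\pm$ lie on opposite sides of $P$. By Lemma 3(a), $P\in K^{\rm st}$.

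**Step 4: open sets of data.** Fix a sufficiently small $\varepsilon$. Let $\mathcal U_L,\mathcal U_R\subset O$ be small neighbourhoods of the states $G^{-1}(T_-)$ and $G^{-1}(T_+)$. Given data in these sets, put

$$
T_L=G(v_L,u_L),\qquad T_R=G(v_R,u_R),\qquad K'=(B_1,B_2,T_1,T_L,T_R).
$$

Set $\sigma_L=\sigma_-$. The matrices $N(\sigma_-)$, $N(\sigma_+)$ and $\frac{dN}{d\sigma}(\sigma_+)$ are linearly independent. The inverse function theorem therefore gives $(\lambda_L,\lambda_R,\sigma_R)$ near $(\lambda_-,\lambda_+,\sigma_+)$ with

$$
T_R-T_L=\lambda_RN(\sigma_R)-\lambda_LN(\sigma_L).
$$

Thus the matrix

$$
P'=T_L-\lambda_LN(\sigma_L)=T_R-\lambda_RN(\sigma_R)\tag{4}
$$

is close to $P$. If the neighbourhoods are small enough, then:

- $\sigma_L<\sigma_R$, and all ten differences in $K'$ have nonzero determinant;
- $K'\subset\overline{(K')^{\rm st}}$, because the hypotheses of Lemma 3 are open;
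- $P'\in(K')^{\rm st}$, by Lemma 1(c).

**Step 5: the solutions.** Apply Proposition 4 to $K'$ and $P'$. For each resulting $\varphi$, define on $t>0$

$$
\begin{pmatrix}v&-u\\-u&w\end{pmatrix}=M_0+D^2\varphi,\qquad
M_0=\begin{cases}T_L,&x<\sigma_Lt,\\ P',&\sigma_Lt<x<\sigma_Rt,\\ T_R,&x>\sigma_Rt.\end{cases}
$$

Consider the linear system $v_t+u_x=0$, $u_t+w_x=0$. By (4), the two jumps of $M_0$ satisfy its Rankine–Hugoniot conditions. So $M_0$ is a weak solution of this system with the given Riemann data. The Hessian $D^2\varphi$ solves the same system on all of $\mathbb R^2$, because distributional derivatives commute. It vanishes for $t<0$, so it is a weak solution with zero data.

The sum lies in $K'\subset\mathcal K$ almost everywhere. Hence $w=p(v)$, and $(v,u)$ is a bounded weak solution of (1). It has property 3, and it takes at most five values, no two of which are connected by a shock.

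At each time $t>0$, the weak-\* continuous representative $v(\cdot,t)$ is $\varphi_{xx}(\cdot,t)$ plus a step function with two jumps. This gives property 2. Different functions $\varphi$ give different $v$, since each $\varphi(\cdot,t)$ has compact support.

Finally, all five values occur. The values $T_L$ and $T_R$ occur outside $\Omega$. Since $\nabla\varphi$ is bounded, the mean of $D^2\varphi$ over $\Omega\cap\{t<m\}$ tends to $0$ as $m\to\infty$. So $P'$ lies in the convex hull of the values taken on sets of positive measure. But $P$ is interior to $\operatorname{conv}\Gamma$, while $P'$ is close to $P$ and $T_L,T_R$ are close to $T_2$. Hence none of $B_1,B_2,T_1$ can be omitted. This completes the proof of property 1. ∎

**Remark.** The Theorem also holds for strictly increasing, strictly convex $p$. Replace $(v,u)$ by $(-v,-u)$ and $p(v)$ by $-p(-v)$.

## References

1. R. M. Chen, A. F. Vasseur, C. Yu, *Non-uniqueness for continuous solutions to 1D hyperbolic systems*, arXiv:2407.02927.
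2. E. Chiodaroli, C. De Lellis, O. Kreml, *Global ill-posedness of the isentropic system of gas dynamics*, Comm. Pure Appl. Math. 68 (2015), 1157–1190.
3. M. Chlebík, B. Kirchheim, *Rigidity for the four gradient problem*, J. Reine Angew. Math. 551 (2002), 1–9.
4. B. Dacorogna, *Direct Methods in the Calculus of Variations*, 2nd ed., Springer, 2008.
5. C. Förster, L. Székelyhidi Jr., *$T_5$-configurations and non-rigid sets of matrices*, Calc. Var. PDE 57 (2018), Paper 19.
6. B. Kirchheim, *Rigidity and Geometry of Microstructures*, Habilitation thesis, University of Leipzig, 2003.
7. B. Kirchheim, S. Müller, V. Šverák, *Studying nonlinear PDE by geometry in matrix space*, in Geometric Analysis and Nonlinear Partial Differential Equations, Springer, 2003, 347–395.
8. S. G. Krupa, *Finite time BV blowup for Liu-admissible solutions to $p$-system via computer-assisted proof*, arXiv:2403.07784.
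9. S. G. Krupa, *The computational ansatz for convex integration of hyperbolic systems and a resolution of the Strong Trace Conjecture*, arXiv:2609.09353.
10. S. Müller, V. Šverák, *Convex integration with constraints and applications to phase transitions and partial differential equations*, J. Eur. Math. Soc. 1 (1999), 393–422.
11. S. Müller, V. Šverák, *Convex integration for Lipschitz mappings and counterexamples to regularity*, Ann. of Math. 157 (2003), 715–742.
12. W. Pompe, *The quasiconvex hull for the five-gradient problem*, Calc. Var. PDE 37 (2010), 461–473.
13. L. Székelyhidi Jr., *Rank-one convex hulls in $\mathbb R^{2\times2}$*, Calc. Var. PDE 22 (2005), 253–281.
14. L. Tartar, *Some remarks on separately convex functions*, in Microstructure and Phase Transition, IMA Vol. Math. Appl. 54, Springer, 1993, 191–204.
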